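\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{problem+}{Problem+}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathscr O}
\newcommand{\cL}{\mathscr L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
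\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\db}{\overline\partial}

\begin{document}

\title{On the Kodaira problem for 1-convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we construct a 1-convex K\"ahler manifold of dimension $n$ such that none of its small deformations carries a positive line bundle or admits a holomorphic immersion into a compact K\"ahler manifold.

Thus Kodaira's problem on algebraic approximation has a negative answer for strongly pseudoconvex manifolds in every dimension $n\geq3$. This is sharp, and in dimension three it is the opposite of what happens for compact K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $X$ be a connected noncompact complex manifold of dimension $n$. It is called {\em 1-convex}, or strongly pseudoconvex, if it has an exhaustion function which is strictly plurisubharmonic (psh) outside a compact set. By Grauert \cite{Gr62}, $X$ then contains a largest compact analytic subset without isolated points, its {\em exceptional set}, and contracting this set to finitely many points yields a Stein space. One says that $X$ is {\em embeddable} if it is biholomorphic to a closed submanifold of some $\C^N\times\P^M$. This holds exactly when $X$ carries a positive line bundle (see \cite{EKW74,VVT79,St12}). So embeddable manifolds are to 1-convex manifolds what projective manifolds are to compact ones.

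\smallskip

All 1-convex surfaces are embeddable \cite{Ba80}. In dimension three there are non-K\"ahler, hence non-embeddable, examples \cite{VVT79,BL05,St12}, and the role of the K\"ahler condition has been studied since the work of Peternell \cite{Pe82}. When the exceptional set has dimension one, a K\"ahler metric forces a neighborhood of that set to be embeddable \cite{Co88} (see also \cite{AB01,Va01}). The same conclusion holds when $H^2(X,\cO_X)=0$, by a result of Nakayama (see \cite[Section 4]{CH24}).

For compact K\"ahler manifolds projectivity often fails, and Kodaira's problem asks whether it can be restored by a small deformation. The answer is yes for surfaces \cite{Kod63a} and for threefolds \cite{Lin17}, and no in dimension at least four \cite{Voi04}. For singular compact spaces see \cite{GS18}. In this note a {\em deformation} of a complex manifold $X$ is a holomorphic submersion $\cX\to T$ of complex manifolds, with fibers $X_t$, together with a point $0\in T$ and an isomorphism $X_0\cong X$. The 1-convex version of Kodaira's problem reads as follows.

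\begin{problem}
Let $X$ be a 1-convex K\"ahler manifold. Does some neighborhood of its exceptional set have a deformation with embeddable fibers $X_{t_j}$, where $t_j\to0$?
\end{problem}

This asks for much less than the embeddability of $X$. A deformation can change the Picard group, and it can destroy part or all of the exceptional set. One may ask for still less, by replacing $\C^N\times\P^M$ with an arbitrary compact K\"ahler manifold.

\begin{problem+}
In the same situation, is there a deformation whose fibers $X_{t_j}$ admit holomorphic immersions into compact K\"ahler manifolds, of any dimension?
\end{problem+}

Our main result is that both problems have a negative answer as soon as $n\geq3$.

\begin{Theorem}\label{T:main}
For every $n\geq3$ there exists a 1-convex K\"ahler manifold $X$ of dimension $n$ with the following property. Let $\cX\to T$ be a deformation of any neighborhood of the exceptional set of $X$. Then, for all $t$ sufficiently close to $0$, the fiber $X_t$ carries no positive line bundle and admits no holomorphic immersion into a compact K\"ahler manifold.
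\end{Theorem}

The exceptional set of $X$ is Moishezon, so one cannot force non-algebraicity by means of complex tori as in \cite{Voi04}. Our obstruction is instead a point of infinite order on an elliptic curve. It comes from two rational surfaces glued along this curve, which we now describe.

\smallskip

Let $\Sigma=\{x_0^3+x_1^3+x_2^3+x_3^3=0\}\subset\P^3$, let $\Pi=\{x_0=0\}\cong\P^2$, and let $\Gamma=\Pi\cap\Sigma$, a smooth plane cubic. We write $H$ for the hyperplane class and for all its pull-backs. Fix distinct points $p_3,\ldots,p_{15}\in\Gamma(\Qb)$. Let $R\subset\Pic(\Gamma)\otimes\Q$ be the finite dimensional subspace spanned by these points and by the image of $\Pic(\Sigma)$. Since $\Gamma(\Qb)$ has infinite rank \cite{FJ74}, we can choose $p_1,p_2\in\Gamma(\Qb)$ with
\begin{equation}\label{e:points}
p_1\notin R,\qquad p_1+p_2+\cdots+p_{15}\sim5H.
\end{equation}
As $H\in R$, we have $p_1+p_2\in R$, and it follows that the fifteen points are distinct.

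Let $S_1$ be the blow-up of $\Pi$ at $p_2,\ldots,p_{15}$, with exceptional curves $C_2,\ldots,C_{15}$. Let $S_2$ be the blow-up of $\Sigma$ at $p_1$, with exceptional curve $C_1$. We regard $\Gamma$ as a curve on both surfaces, by strict transform. Its class is $3H-\sum_{i\geq2}C_i$ on $S_1$, and $H-C_1$ on $S_2$.

\begin{Definition}\label{D:GS}
A complex manifold $W$ of dimension $n\geq3$ satisfies {\em condition (GS)} if
\begin{itemize}
\item it contains $S_1$ and $S_2$ as submanifolds, with the two copies of $\Gamma$ identified, and
\item for some integer $m\geq2$ their normal bundles $N_1,N_2$ fit in exact sequences
\begin{gather*}
0\to\cO_{S_1}(-H-\Gamma)\to N_1\to\cO_{S_1}(-(m+1)H-\Gamma)^{\oplus(n-3)}\to0,\\
0\to\cO_{S_2}(-H-\Gamma)\to N_2\to\cO_{S_2}(\Gamma-mH)^{\oplus(n-3)}\to0.
\end{gather*}
\end{itemize}
\end{Definition}

\begin{Proposition}\label{P:exist}
For every $n\geq3$ there exists a 1-convex K\"ahler manifold of dimension $n$ which satisfies condition (GS).
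\end{Proposition}

The first condition in \eqref{e:points} is not preserved when the points $p_i$ move, so this proposition does not suffice. The main step is to prevent the points from moving.

\begin{Theorem}\label{T:rigid}
Let $W$ satisfy condition (GS). There exists a composition $\mu:X\to W$ of finitely many blow-ups, along points and smooth compact curves lying over $S_1\cup S_2$, with the following property. If $\cX\to T$ is a deformation of a neighborhood of $\mu^{-1}(S_1\cup S_2)$, then for all $t$ sufficiently close to $0$ the fiber $X_t$ carries no positive line bundle and admits no holomorphic immersion into a compact K\"ahler manifold.
\end{Theorem}

Theorem \ref{T:main} follows at once. Indeed, take $W$ as in Proposition \ref{P:exist}. Blowing up a compact submanifold preserves both 1-convexity and the existence of a K\"ahler metric, and $\mu^{-1}(S_1\cup S_2)$ lies in the exceptional set of $X$. Combined with \cite{Ba80}, this gives a complete answer:

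\begin{Corollary}
Each of the two problems above has a positive answer for all 1-convex K\"ahler manifolds of dimension $n$ if and only if $n\leq2$.
\end{Corollary}

Theorem \ref{T:main} is about small deformations, as is Kodaira's problem. We do not know whether $X$ is diffeomorphic to an embeddable manifold.

\smallskip

Theorem \ref{T:rigid} is proved in Section \ref{S:rigid}. The idea of blowing up subvarieties in order to constrain all deformations is borrowed from Voisin \cite{Voi04} and Vakil \cite{Vak06}, and like the latter we use von Staudt's configurations of points and lines. Proposition \ref{P:exist} is proved in Section \ref{S:exist}. The hypersurface singularity used there is of the type considered by Koll\'ar \cite{Kol13}. Resolving it in different ways at different points is a device of Hironaka, and surfaces such as $S_1\cup S_2$ are familiar from degenerations of K3 surfaces \cite{Fr83}.

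\section{Proof of Theorem \ref{T:rigid}}\label{S:rigid}

We start with the obstruction on the central fiber.

\begin{Lemma}\label{L:pic}
If $L_1\in\Pic(S_1)\otimes\Q$ and $L_2\in\Pic(S_2)\otimes\Q$ have the same restriction in $\Pic(\Gamma)\otimes\Q$, then $L_1\cdot C_2+L_2\cdot C_1=0$.
\end{Lemma}

\begin{proof}
Write $L_1=aH-\sum_{i\geq2}m_iC_i$ and $L_2=D-m_1C_1$, where $D$ is pulled back from $\Sigma$. Then $L_1\cdot C_2=m_2$ and $L_2\cdot C_1=m_1$. The hypothesis gives $m_1p_1-m_2p_2\in R$. Since $p_1+p_2\in R$, we get $(m_1+m_2)p_1\in R$. Hence $m_1+m_2=0$ by \eqref{e:points}.
\end{proof}

The next lemma is a form of von Staudt's classical construction.

\begin{Lemma}\label{L:staudt}
Every finite subset of $\P^2(\Qb)$ is contained in a finite set $\cP$ for which there is a finite set of lines $\Lambda$, covering $\cP$, with the following property. Let the points $x_t$, $x\in\cP$, and the lines $\ell_t$, $\ell\in\Lambda$, depend continuously on $t$, with $x_0=x$ and $\ell_0=\ell$. Assume that $x\in\ell$ implies $x_t\in\ell_t$. Then for $t$ near $0$ there is $g_t\in PGL_3(\C)$ such that $g_t(x_t)=x$ for all $x\in\cP$.
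\end{Lemma}

\begin{proof}
Choose affine coordinates over $\Q$ such that the given points are not at infinity. We start with the frame formed by $(0,0)$, $(1,1)$ and the points at infinity of the two axes. We enlarge the configuration by joining two distinct points or intersecting two distinct lines. For small $t$, the object produced by such a step is obtained by the same step from the deformed objects. We choose $g_t$ so that the frame is constant, and we apply $g_t$ to everything. Then all objects constructed from the frame are constant. These include the axes, the line at infinity, the point $(1,0)$, and the point at infinity of slope $-1$.

Using horizontal lines, vertical lines and lines of slope $-1$, we can pass from $(a,b)$ to $(a,0)$ and $(b,0)$, and back. From $(a,0)$ and $(b,0)$ we construct $(a+b,0)$, by following the line of slope $-1$ through $(a,b)$. We construct $(a,ab)$, and hence $(ab,0)$, by intersecting the vertical line through $(a,0)$ with the line through $(0,0)$ and $(1,b)$. These steps are nondegenerate for all $a,b\in\C$.

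Let $a$ be a coordinate of one of the given points. It satisfies an equation $P(a)=Q(a)$, where $P\neq Q$ are polynomials with nonnegative integer coefficients. We add to the configuration the constructions of $(a,0)$, $(P(a),0)$ and $(Q(a),0)$. The last two are the same point of $\cP$, so the deformed coordinate satisfies $P(a_t)=Q(a_t)$. By continuity $a_t=a$. Thus the given points are constant, and so are all points constructed from them. Finally we add lines, if needed, so that every point lies on one.
\end{proof}

If $\cW\to T$ is a deformation, a {\em family of compact submanifolds} is a submanifold of $\cW$ on which the projection to $T$ is a proper submersion. We shrink $T$ around $0$ without further notice. We use two theorems of Kodaira \cite{Kod63b}.
\begin{itemize}
\item A compact submanifold $S\subset W_0$ with $H^1(S,N_{S/W_0})=0$ is the central fiber of a family of compact submanifolds.
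\item If a compact manifold is a $\P^r$-bundle, then this bundle structure extends to any proper deformation of it.
\end{itemize}

\begin{Lemma}\label{L:def}
(i) Let $X$ be the blow-up of a manifold $W$ along a compact connected submanifold $Z$ of codimension at least two. Then every deformation of $X$ is the blow-up of a deformation of $W$ along a family of compact submanifolds with central fiber $Z$.

(ii) Let $\cZ,\cS$ be families of compact submanifolds in a deformation $\cW\to T$, where $Z_0\subset S_0$ is a connected curve. Let $x_1,\ldots,x_s$, $s\geq0$, be disjoint sections of $\cW\to T$ contained in $\cZ\cap\cS$. If
\[H^0\Big(Z_0,\,N_{S_0/W_0}|_{Z_0}\big(-\sum x_i(0)\big)\Big)=0,\]
then $Z_t\subset S_t$ for $t$ near $0$.
\end{Lemma}

\begin{proof}
$(i)$ This is standard (see \cite{FN72}), and we recall the argument. The exceptional divisor $F\to Z$ is a $\P^r$-bundle, $r\geq1$, whose normal bundle restricts to $\cO(-1)$ on the fibers. This line bundle has no cohomology. By Kodaira's theorems, $F$ extends to a family $\cF$ which is a $\P^r$-bundle over a proper deformation $\cZ$ of $Z$. The normal bundle of $\cF$ still has degree $-1$ on the fibers. By the theorem of Fujiki and Nakano \cite{FN72}, $\cF$ can therefore be blown down onto $\cZ$ inside a manifold $\cW$. The projection to $T$ descends to $\cW$. It is a submersion, because $\cZ\to T$ is one, and its central fiber is $W$.

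\smallskip

$(ii)$ Let $I$ be the ideal sheaf of $\cS$ and let $\fm$ be the maximal ideal of $0\in T$. Along $Z_0$ we have $I\cO_\cZ\subset\fm\cO_\cZ$. Assume that $I\cO_\cZ\subset\fm^k\cO_\cZ$. Restriction to $\cZ$ then gives a linear map
\[I\longrightarrow\fm^k\cO_\cZ/\fm^{k+1}\cO_\cZ=(\fm^k/\fm^{k+1})\otimes\cO_{Z_0}.\]
It factors through $I\otimes\cO_{Z_0}=N^\star_{S_0/W_0}|_{Z_0}$, so it is a tuple of sections of $N_{S_0/W_0}|_{Z_0}$. These vanish at the points $x_i(0)$, since the elements of $I$ vanish along the sections $x_i$. Hence they are zero, and $I\cO_\cZ\subset\fm^{k+1}\cO_\cZ$. By induction $I\cO_\cZ=0$ along $Z_0$, which proves the claim.
\end{proof}

Condition (GS) provides the vanishing statements needed to apply these results.

\begin{Lemma}\label{L:van}
If $W$ satisfies condition (GS), then:

(i) $H^1(S_1,N_1)=0$ and $H^1(S_2,N_2(-\Gamma))=0$.

(ii) $H^0(Z,N_1|_Z)=0$ if $Z\subset S_1$ is the strict transform of a line, and $H^0(M,N_2|_M)=0$ if $M\subset S_2$ is a smooth very ample curve.

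(iii) $H^0(\Gamma,N_1|_\Gamma(-D))=0$ if $D$ is a divisor on $\Gamma$ of degree at least $3$.
\end{Lemma}

\begin{proof}
It suffices to consider the line bundles which occur in Definition \ref{D:GS}.

$(i)$ For $j\geq1$ we have $H^0(\Gamma,-jH)=0$ and $H^1(S_1,-jH)=H^1(\P^2,\cO(-j))=0$. Therefore $H^1(S_1,-jH-\Gamma)=0$. On $S_2$ the relevant classes are $-(H+2\Gamma)$ and $-mH$. Here $H$ is nef and big, and $\Gamma$ is nef since $\Gamma^2=2$. So the Kawamata--Viehweg vanishing theorem applies.

$(ii)$ We have $H\cdot Z=1$ and $\Gamma\cdot Z\geq0$, so both line bundles on $S_1$ have negative degree on $Z$. On $S_2$ we have $(H+\Gamma)\cdot M>0$ and $(\Gamma-mH)\cdot M=-(m-1)H\cdot M-C_1\cdot M<0$.

$(iii)$ On $S_1$ we have $H\cdot\Gamma=3$ and $\Gamma^2=-5$. So the two degrees on $\Gamma$ are $2$ and $2-3m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
We proceed in four steps.

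\smallskip

{\em Step 1. Construction of $X$.} By Bertini's theorem over $\Qb$, there are smooth very ample curves $M_1,\ldots,M_8\subset S_2$, defined over $\Qb$, whose classes span $\Pic(S_2)\otimes\Q$ and which meet $\Gamma$ transversally, away from $p_1,\ldots,p_{15}$. Let $A=\Gamma\cap\bigcup M_j$. This is a finite subset of $\Pi(\Qb)$. It has at least three points, since $M_1$ is very ample and $\Gamma$ has genus one.

Apply Lemma \ref{L:staudt} to $A\cup\{p_2,\ldots,p_{15}\}$, and let $\cP,\Lambda$ be the resulting configuration. We call {\em marked points} the points of $\cP\setminus\{p_2,\ldots,p_{15}\}$, regarded as points of $S_1$. We call {\em marked curves} the curve $\Gamma$, the curves $M_j$, and the strict transforms $\ell'\subset S_1$ of the lines $\ell\in\Lambda$. The marked curves are smooth and pairwise distinct, and none of them is $C_1$ or $C_2$.

We blow up $W$ at the marked points. We then blow up, one after the other, the strict transforms of the marked curves, which are again smooth. Let $\mu:X\to W$ be the result.

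\smallskip

{\em Step 2. The surfaces persist.} A neighborhood of $\mu^{-1}(S_1\cup S_2)$ is the preimage of a neighborhood of $S_1\cup S_2$, which again satisfies condition (GS). So we may assume that $\cX\to T$ is a deformation of $X$. Applying Lemma \ref{L:def} $(i)$ repeatedly, we obtain a deformation $\cW\to T$ of $W$ and compositions of blow-ups $\mu_t:X_t\to W_t$.

Each marked point $x$ gives a section $x_t\in W_t$. Each marked curve $Z$ gives a family of centers $\widehat Z_t$ in some intermediate blow-up of $W_t$. The projection $\widehat Z_t\to W_t$ is an embedding for $t=0$, hence for small $t$. Its images $Z_t$ form a family of compact submanifolds of $\cW$. If $x\in Z$, then the pull-back of the exceptional divisor over $x_t$ has degree one on $\widehat Z_t$, because this is so for $t=0$. Therefore
\begin{equation}\label{e:inc}
x\in Z\ \Longrightarrow\ x_t\in Z_t.
\end{equation}
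The map $\mu_t$ is an isomorphism over the complement of the points $x_t$ and the curves $Z_t$.

By Lemma \ref{L:van} $(i)$, the surface $S_1$ extends to a family $S_{1,t}\subset W_t$. By Lemmas \ref{L:van} $(ii)$ and \ref{L:def} $(ii)$, we have $\ell'_t\subset S_{1,t}$ for all $\ell\in\Lambda$. Every marked point lies on some $\ell'$, so \eqref{e:inc} shows that all the points $x_t$ lie on $S_{1,t}$. The curve $\Gamma_t$ contains the points $x_t$ for $x\in A$. Hence Lemmas \ref{L:van} $(iii)$ and \ref{L:def} $(ii)$ give $\Gamma_t\subset S_{1,t}$.

Next we blow up $\cW$ along the family $\Gamma_t$. The strict transform of $S_2$ in the central fiber is isomorphic to $S_2$. It has normal bundle $N_2(-\Gamma)$, and it meets the exceptional divisor transversally, along a curve which maps isomorphically onto $\Gamma$. By Lemma \ref{L:van} $(i)$ it extends to a family of surfaces. For small $t$ these surfaces embed in $W_t$, and their intersections with the exceptional divisor map isomorphically onto $\Gamma_t$. We have thus found a family $S_{2,t}\subset W_t$ with $\Gamma_t\subset S_{2,t}$. Finally $M_{j,t}\subset S_{2,t}$, again by Lemmas \ref{L:van} $(ii)$ and \ref{L:def} $(ii)$.

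\smallskip

{\em Step 3. The gluing is constant.} The surfaces $S_{i,t}$ have $h^1(\cO)=h^2(\cO)=0$, so we can identify
\[\Pic(S_{i,t})=H^2(S_{i,t},\Z)=H^2(S_i,\Z)=\Pic(S_i).\]
The $(-1)$-curves extend to families $C_{1,t}\subset S_{2,t}$ and $C_{i,t}\subset S_{1,t}$, $i\geq2$. By Lemma \ref{L:def} $(i)$ and the rigidity of $\P^2$, there are maps $\pi_t:S_{1,t}\to\P^2$, holomorphic in $t$, which contract the curves $C_{i,t}$, $i\geq2$, to distinct points $p_{i,t}$.

Let $\ell\in\Lambda$. Since $\ell'_t\cdot H=1$, the curve $\ell_t=\pi_t(\ell'_t)$ is a line. If $p_i\in\ell$ and $i\geq2$, then $\ell'_t\cdot C_{i,t}=1$, so $p_{i,t}\in\ell_t$. If a marked point $x$ lies on $\ell$, then $\pi_t(x_t)\in\ell_t$ by \eqref{e:inc}. Thus Lemma \ref{L:staudt} applies. After composing $\pi_t$ with a projective transformation, we have
\[p_{i,t}=p_i\quad(i\geq2),\qquad\pi_t(x_t)=x\quad(x\in A).\]
The cubic $\pi_t(\Gamma_t)$ passes through the fourteen points $p_2,\ldots,p_{15}$, so it equals $\Gamma$. Hence $\pi_t$ restricts to an isomorphism $\Gamma_t\to\Gamma$, by which we identify the two curves.

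Under this identification $H$ restricts to $H$, and $C_{i,t}$ restricts to $p_i$ for $i\geq2$. On $S_{2,t}$, the curve $M_{j,t}$ meets $\Gamma_t$ at the distinct points $x_t$, $x\in M_j\cap\Gamma$. Their number equals $M_{j,t}\cdot\Gamma_t$, so $M_{j,t}$ restricts to the divisor $M_j\cap\Gamma$. We conclude that both restriction maps
\[\Pic(S_{i,t})\otimes\Q\longrightarrow\Pic(\Gamma_t)\otimes\Q,\qquad i=1,2,\]
are independent of $t$.

Let $G_t$ be the compact complex space obtained by gluing $S_{1,t}$ and $S_{2,t}$ along $\Gamma_t$. It is defined by the exact sequence
\begin{equation}\label{e:MV}
0\to\cO_{G_t}\to\cO_{S_{1,t}}\oplus\cO_{S_{2,t}}\to\cO_{\Gamma_t}\to0,
\end{equation}
and it has a natural holomorphic map to $W_t$. By Lemma \ref{L:pic}, every line bundle on $G_t$ has degree zero on $C_{1,t}+C_{2,t}$. The exponential sequence on $G_t$ now yields
\begin{equation}\label{e:null}
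\gamma\in H^2(W_t,\Q),\quad\gamma\mapsto0\in H^2(G_t,\cO_{G_t})\quad\Longrightarrow\quad\gamma\cdot(C_{1,t}+C_{2,t})=0.
\end{equation}

\smallskip

{\em Step 4. Conclusion.} Fix $t$ so small that the above holds and that $C_{1,t},C_{2,t}$ are not among the curves $Z_t$. Call a class in $H^2(X_t,\Q)$ {\em admissible} if it is represented by a form $\eta+\sigma+\overline\sigma$, where $\eta$ is a closed real $(1,1)$-form and $\sigma$ is a closed holomorphic $2$-form. The Chern class of a line bundle is admissible. By the Hodge decomposition, so is the pull-back of any rational class under a holomorphic map to a compact K\"ahler manifold. It is therefore enough to show that no K\"ahler class on $X_t$ is a real linear combination of admissible classes.

Let $\alpha=\{\eta+\sigma+\overline\sigma\}$ be admissible. As $\mu_t$ is proper, the class $\gamma=\mu_{t\star}\alpha\in H^2(W_t,\Q)$ is represented by the direct image of this form. The current $\mu_{t\star}\eta$ has bidegree $(1,1)$. The current $\sigma'=\mu_{t\star}\sigma$ is closed of bidegree $(2,0)$, so it is a holomorphic $2$-form. Hence the image of $\gamma$ in $H^2(W_t,\cO)$ is the Dolbeault class of $\overline{\sigma'}$.

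By \eqref{e:MV}, the cohomology of $\cO_{G_t}$ is computed by the complex
\[A^{0,q}(S_{1,t})\oplus A^{0,q}(S_{2,t})\oplus A^{0,q-1}(\Gamma_t),\qquad q\geq0,\]
where $A^{0,q}$ denotes smooth $(0,q)$-forms. In this complex the pull-back of our class is represented by $(\overline{\sigma'}|_{S_{1,t}},\overline{\sigma'}|_{S_{2,t}},0)$. This is zero, because the surfaces $S_{i,t}$ carry no nonzero holomorphic $2$-form. By \eqref{e:null} we get $\mu_{t\star}\alpha\cdot(C_{1,t}+C_{2,t})=0$.

On the other hand, let $\omega$ be a K\"ahler form on $X_t$. Then $\mu_{t\star}\omega$ is a closed positive $(1,1)$-current on $W_t$. It is a K\"ahler form near all but finitely many points of $C_{1,t}\cup C_{2,t}$. Its local potentials thus restrict to subharmonic functions on these curves, and these functions define a nonzero positive measure. The total mass of this measure is $\mu_{t\star}\{\omega\}\cdot(C_{1,t}+C_{2,t})$, which is therefore positive. So $\{\omega\}$ is not a real linear combination of admissible classes.
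\end{proof}

\section{K\"ahler neighborhoods of the glued surfaces}\label{S:exist}

In this section we prove Proposition \ref{P:exist}. We first resolve a threefold singularity and then perform a flip in the total space of a negative vector bundle. The K\"ahler form is constructed last.

\subsection{Gluing potentials}

Let $\theta$ be a smooth closed real $(1,1)$-form on a complex manifold. We say that a compact analytic subset $Z$ is {\em $\theta$-positive} if $\theta+dd^c\varphi>0$ near $Z$ for some smooth function $\varphi$. The following lemma is known; see \cite[Proposition 3.3]{DP04}, and compare \cite{Ri68} and \cite[Proposition 2.1]{CGZ13}. We include the proof because our ambient manifold is not compact.

\begin{Lemma}\label{L:glue}
(i) A compact submanifold on which $\theta$ defines a K\"ahler class is $\theta$-positive.

(ii) If $Z_1$ and $Z_2$ are $\theta$-positive, then so is $Z_1\cup Z_2$.
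\end{Lemma}

\begin{proof}
$(i)$ By the $\partial\db$-lemma there is a smooth function $\varphi$ on the submanifold which makes $\theta+dd^c\varphi$ positive there. Extend $\varphi$ smoothly, and add a large multiple of the squared distance to the submanifold.

\smallskip

$(ii)$ Let $\theta+dd^c\varphi_i>0$ on a neighborhood $U_i$ of $Z_i$, and let $Z=Z_1\cap Z_2$. There is a function $v$ near $Z_1\cup Z_2$ which is smooth off $Z$, tends to $-\infty$ along $Z$, and is such that $dd^cv$ is bounded below by a smooth form \cite[Lemma 2.1]{DP04}. After shrinking $U_i$, the function $\psi_i=\varphi_i+\varepsilon v$ satisfies $\theta+dd^c\psi_i>0$ on $U_i\setminus Z$, if $\varepsilon>0$ is small.

Choose an open set $O$ with $Z\subset O\Subset U_1\cap U_2$, and a constant $K$ such that $\psi_i>\varphi_1-K+1$ near $\partial O$ for $i=1,2$. Let $\Phi_i$ be a regularized maximum of $\psi_i$ and $\varphi_1-K$ on $O$, and let $\Phi_i=\psi_i$ on $U_i\setminus O$. Then $\Phi_i$ is smooth, and $\theta+dd^c\Phi_i>0$ on $U_i$. Moreover $\Phi_1=\Phi_2=\varphi_1-K$ on a neighborhood $O'$ of $Z$. The compact sets $Z_i\setminus O'$ are disjoint, so $Z_1$ and $Z_2$ have neighborhoods whose intersection lies in $O'$. On their union $\Phi_1$ and $\Phi_2$ glue to the required function.
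\end{proof}

\subsection{A threefold singularity}\label{SS:V}

Let $c=x_0^3+\cdots+x_3^3$. Since $\Gamma$ is projectively normal, \eqref{e:points} provides a quintic form $g$ which cuts out $p_1+\cdots+p_{15}$ on $\Gamma$. Let
\[Y=\{x\in\C^4:\ |x|<r,\ x_0\,c(x)+g(x)=0\},\]
where $r>0$ is small and will be decreased when necessary.

Blow up $0\in\C^4$, and let $\tau$ be a local equation of the exceptional divisor $\P^3$. The strict transform $\widehat Y$ of $Y$ has equation $x_0c+\tau g=0$, in affine coordinates on $\P^3$. It meets $\P^3$ in $\Pi\cup\Sigma$, and for small $r$ it is smooth except at $p_1,\ldots,p_{15}$. At these points $u=x_0$, $v=c$, $s=-g$ and $\tau$ are local coordinates, and $\widehat Y$ is the ordinary double point $uv=\tau s$.

Let $V\to\widehat Y$ be the blow-up of $\Pi=\{u=\tau=0\}$. Near each $p_i$ it has the following description. Let $\C^\star$ act on $(\xi_1,\xi_2,y_1,y_2)\in\C^4$ with weights $(1,1,-1,-1)$, and put
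\begin{equation}\label{e:node}
u=\xi_1y_1,\qquad\tau=\xi_2y_1,\qquad s=\xi_1y_2,\qquad v=\xi_2y_2.
\end{equation}
Then $V$ is locally the quotient of $\{\xi\neq0\}$, that is, the total space of $\cO_{\P^1}(-1)^{\oplus2}$. The strict transforms $S_1^0$ of $\Pi$ and $S_2^0$ of $\Sigma$ are given by $y_1=0$ and $\xi_2=0$ respectively.

Thus $V$ is smooth, $S_2^0\cong\Sigma$, and $S_1^0$ is the blow-up of $\Pi$ at all fifteen points. We denote its exceptional curves by $C_1^0,C_2,\ldots,C_{15}$. The surfaces $S_1^0$ and $S_2^0$ meet transversally along $\Gamma$. The divisor $E^0=S_1^0+S_2^0$ is the fiber of $V\to Y$ over $0$, and $\cO_V(E^0)=\cO_V(-H)$.

Since $Y$ has multiplicity $4$ at the origin and $V\to\widehat Y$ is small, adjunction gives $K_V=\cO_V(-E^0)$. The Grauert--Riemenschneider theorem \cite{GR70} states that the canonical bundle of a resolution of a Stein space has no higher cohomology. So $H^2(V,\cO_V(-E^0))=0$, and
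\begin{equation}\label{e:inj}
H^2(V,\cO_V)\longrightarrow H^2(E^0,\cO_{E^0})\quad\text{is injective.}
\end{equation}

\begin{Lemma}\label{L:beta}
Let $a,b$ be real numbers with $3a-28=3b$. After decreasing $r$, there is a smooth closed real $(1,1)$-form $\beta$ on $V$ which vanishes near $C_1^0$ and satisfies
\[\{\beta\}|_{S_1^0}=aH-2\sum_{i\geq2}C_i,\qquad\{\beta\}|_{S_2^0}=bH.\]
\end{Lemma}

\begin{proof}
The two prescribed classes have the same degree on $\Gamma$. By the Mayer--Vietoris sequence they are the restrictions of a class $\alpha\in H^2(E^0,\R)$, which we may change by any element of the image of $H^1(\Gamma,\R)$. As both surfaces are rational, the analogous sequence for the structure sheaves gives $H^2(E^0,\cO_{E^0})\cong H^1(\Gamma,\cO_\Gamma)$. The two sequences are compatible, and $H^1(\Gamma,\R)\to H^1(\Gamma,\cO_\Gamma)$ is bijective. So we can choose $\alpha$ such that its image in $H^2(E^0,\cO_{E^0})$ vanishes.

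After decreasing $r$, the class $\alpha$ extends to $V$. By \eqref{e:inj} its image in $H^2(V,\cO_V)$ is zero. Hence, if $\beta_0$ is a real representative, we have $\beta_0^{0,2}=\db\nu$ for some $(0,1)$-form $\nu$. The form $\beta_1=\beta_0-d(\nu+\overline\nu)$ then has bidegree $(1,1)$.

In the coordinates \eqref{e:node} at $p_1$, let $U=\{|\xi||y|<\delta\}$. This neighborhood retracts onto $C_1^0$, where $\beta_1$ has degree zero. So $\beta_1$ is exact on $U$. Moreover $K_U$ is trivial, so $H^1(U,\cO_U)=0$ by \cite{GR70}. It follows that $\beta_1=dd^cf$ on $U$ for a smooth real function $f$. We take $\beta=\beta_1-dd^c(\chi f)$, where $\chi$ has compact support in $U$ and equals $1$ near $C_1^0$.
\end{proof}

\subsection{The flip}\label{SS:flip}

Let $k=n-3$, and consider the line bundle $L=\cO_V(S_1^0+mE^0)$. Its restrictions are
\[L|_{S_1^0}=-(m+4)H+C_1^0+\sum_{i\geq2}C_i,\qquad L|_{S_2^0}=-(m-1)H.\]
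We fix $m\geq2$ so large that both are anti-ample. By Lemma \ref{L:glue}, after decreasing $r$, the bundle $L$ has a Hermitian metric of negative curvature on $V$.

Let $W^0$ be the total space of $L^{\oplus k}$. We denote its fiber coordinates by $w=(w_1,\ldots,w_k)$ and identify $V$ with the zero section. Put
\[\rho=|x|^2+\|w\|^2.\]
This function vanishes exactly on $E^0$, and its sublevel sets $\{\rho\leq\varepsilon\}$ are compact for small $\varepsilon$. It is strictly psh off $E^0$. Indeed, where $w\neq0$ this follows from the negativity of $L$. Where $w=0$ and $x\neq0$, the first term is strictly psh along $V$, and the second is strictly psh along the fibers.

Near $C_1^0$ the divisor $E^0=\{\tau=0\}$ is principal and $S_1^0=\{y_1=0\}$. So $L$ is there the pull-back of $\cO_{\P^1}(-1)$, and the coordinates $w_j$ have weight $-1$. Thus, near $C_1^0$, the manifold $W^0$ is the quotient of
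\[\{(\xi,y,w)\in\C^2\times\C^2\times\C^k:\ \xi\neq0\}\]
by $\C^\star$. We replace it by the quotient of $\{(y,w)\neq0\}$. Both quotients are resolutions of the cone of matrices $\xi\otimes(y,w)$, and both are isomorphisms away from the vertex. We obtain a complex manifold $W^1$ of dimension $n$, in which $C_1^0$ has been replaced by
\[P=\{\xi=0\}\cong\P^{n-2},\qquad\text{with}\quad W^1\setminus P=W^0\setminus C_1^0.\]
The pull-back of $L$ extends to a line bundle $\cL$ on $W^1$, of weight $-1$ in the local model. The fiber coordinates define a section $w$ of $\cL^{\oplus k}$, which cuts out transversally a threefold $V^1\subset W^1$. (If $n=3$, then $V^1=W^1$.)

The strict transforms of $S_1^0$ and $S_2^0$ are divisors in $V^1$, given locally by $y_1=0$ and $\xi_2=0$. By \eqref{e:node}, the first is obtained from $S_1^0$ by contracting $C_1^0$, and the second is obtained from $\Sigma$ by blowing up $p_1$. So they are the surfaces $S_1$ and $S_2$. They meet transversally in $V^1$ along $\Gamma$, and $C_1=\{\xi=0,\ w=0\}$ is a line in $P$.

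On $V^1$ we still have $\cO(S_1+S_2)=\cO(-H)$ and $\cL|_{V^1}=\cO(S_1-mH)$. Hence
\begin{equation}\label{e:L}
\cO_{V^1}(S_i)|_{S_i}=-H-\Gamma,\qquad\cL|_{S_1}=-(m+1)H-\Gamma,\qquad\cL|_{S_2}=\Gamma-mH.
\end{equation}
The normal bundle of $V^1$ in $W^1$ is $\cL^{\oplus k}|_{V^1}$. Therefore every neighborhood of $S_1\cup S_2$ in $W^1$ satisfies condition (GS).

\subsection{The K\"ahler form}

We can now conclude.

\begin{proof}[Proof of Proposition \ref{P:exist}]
Let $b$ be large, let $a=b+28/3$, and let $\beta$ be given by Lemma \ref{L:beta}. The pull-back of $\beta$ to $W^0$ vanishes near $C_1^0$. So it defines a smooth closed $(1,1)$-form on $W^1$, which vanishes near $P$. Let $\theta$ be the sum of this form and a Chern form of $\cL$. By \eqref{e:L},
\[\{\theta\}|_{S_1}=(a-m-4)H-\sum_{i\geq2}C_i,\qquad\{\theta\}|_{S_2}=(b-m+1)H-C_1.\]
Both classes are K\"ahler when $b$ is large. Since $\{\theta\}\cdot C_1=1$, the restriction of $\{\theta\}$ to $P$ is K\"ahler as well. By Lemma \ref{L:glue}, the connected compact set $E=S_1\cup S_2\cup P$ is $\theta$-positive. In particular it has a K\"ahler neighborhood.

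The function $\rho$ extends continuously to $W^1$, by $0$ on $P$. It vanishes exactly on $E$ and is strictly psh off $E$, and its small sublevel sets are compact. For small $\varepsilon>0$, let $W$ be the connected component of $\{\rho<\varepsilon\}$ which contains $E$. Then $W$ is K\"ahler. The function $(\varepsilon-\rho)^{-1}$ exhausts $W$ and is strictly psh off $E$, so $W$ is 1-convex. By Section \ref{SS:flip}, it satisfies condition (GS).
\end{proof}

\end{document}
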